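# A $\mathbb Z^\infty$ summand of the concordance group spanned by topologically and rationally slice knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hom, Kang and Park proved that the knots which are both topologically and rationally slice generate a subgroup of infinite rank in the smooth concordance group $\mathcal C$. We give an explicit infinite family of such knots that is a basis of a direct summand of $\mathcal C$. To do so we construct, from involutive knot Floer homology, infinitely many homomorphisms $\mathcal C\to\mathbb Z$ that do not vanish on rationally slice knots.

## 1. Introduction

A knot is *rationally slice* if it bounds a smooth disk in a rational homology ball. Let $\mathcal T$ and $\mathcal Q$ be the subgroups of $\mathcal C$ formed by the topologically slice knots and the rationally slice knots. Write $T$ for the right-handed trefoil, $E$ for the figure-eight knot, and $D$ for the positive Whitehead double of $T$. Write $J_p$ for the $(p,-1)$-cable of a knot $J$.

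**Previous results.** Cha [Ch] found a subgroup $(\mathbb Z/2)^\infty$ in $\mathcal Q$. Hom, Kang, Park and Stoffregen [HKPS] proved that the knots $E_{2n+1}\in\mathcal Q$ are linearly independent. See [KP] and [KPT] for further rationally slice knots of infinite order. The examples of [HKL] give a subgroup $(\mathbb Z/2)^\infty$ in $\mathcal T\cap\mathcal Q$. Hom, Kang and Park [HKP] proved that the knots
$$K_n=(D\#E)_{2n+1}\ \#\ -D_{2n+1}\ \#\ -E_{2n+1}\ \in\ \mathcal T\cap\mathcal Q$$
have infinite order, and that an infinite subfamily of them is linearly independent.

These results produce subgroups, not summands. The group $\mathcal T$ is known to have a $\mathbb Z^\infty$ summand [Ho, OSS, DHST1], but the invariants used to detect it ($\varepsilon$, $\Upsilon$, $\varphi_j$) vanish on $\mathcal Q$. To our knowledge, neither $\mathcal T\cap\mathcal Q$ nor $\mathcal Q$ was known to have even one $\mathbb Z$ summand.

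**New results.** For $n\ge2$ put
$$L_n=(D\#D)_{2n+1}\ \#\ E_{2n+1}\ \#\ -(D\#D\#E)_{2n+1}.$$

**Theorem A.** *The knots $L_n$, $n\geq 2$, are topologically slice and rationally slice, and they form a basis of a direct summand $\mathbb Z^\infty$ of $\mathcal C$. Each $L_n$ also bounds smooth null-homologous disks in both punctured $\#^2\mathbb{CP}^2$ and punctured $\#^2\overline{\mathbb{CP}}{}^2$.*

Thus every subgroup of $\mathcal C$ containing the $L_n$ has a $\mathbb Z^\infty$ summand. This applies to $\mathcal Q$, to $\mathcal T\cap\mathcal Q$, and to the $0$-bipolar knots [CHH] in $\mathcal T\cap\mathcal Q$. The last assertion of Theorem A is not a consequence of rational sliceness [Br].

**Theorem B.** *There are homomorphisms $\mu_m\colon\mathcal C\to\mathbb Z$, $m\ge2$, all but finitely many of which vanish on any given knot, such that $\mu_m(E_{2n+1})=\delta_{mn}$ for all $m,n\ge2$. In particular the knots $E_{2n+1}$, $n\ge 2$, also form a basis of a direct summand of $\mathcal C$.*

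**Theorem C.** *The whole family $\{K_n\}_{n\ge2}$ is linearly independent in $\mathcal C$.*

**Method.** We put two spectral sequences on $\widehat{HFK}$. The first comes from $CFK^-$. The second starts with the differential $\Phi+\Psi$. On the homology of $\Phi+\Psi$, the map $(1+\Phi)\iota_K$ is a true involution and is multiplicative under connected sum, although $\iota_K$ itself has neither property. Section 3 extracts additive integers from any such pair of spectral sequences.

The idea of obtaining homomorphisms by regrading a minimal model is due to Dai, Hom, Stoffregen and Truong [DHST1, DHST2]. We replace their classification of standard complexes by a duality argument. Our "cores" are analogues of the connected complexes of [HHL]. Section 6 uses the graph maps of Crawley-Boevey [CB] and Krause [Kr]. The knots $L_n$ are a variant of the construction in [HKP].

## 2. Quoted results

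Let $\mathbb F=\mathbb F_2$ and $\mathcal R=\mathbb F[U,V]/(UV)$. The map $\iota_K$ of [HM] is a homotopy equivalence of the knot Floer complex that interchanges $U$ and $V$. It negates the Alexander grading $A$ and preserves the Maslov grading mod 2, which we call *parity*.

**(Q1) The group $\mathfrak I^U_K$** ([KP, §2], building on [Ze]). A *horizontal almost $\iota_K$-complex* is a finitely generated free bigraded complex $C$ over $\mathbb F[U]$ with $U^{-1}C\simeq\mathbb F[U^{\pm1}]$, together with a skew-graded homotopy equivalence $\iota$ of $\widehat C=C/U$. With $\Phi$ the formal $U$-derivative of $\partial$, one requires
$$\Phi\iota\Phi\iota\sim\iota\Phi\iota\Phi,\qquad \iota^2\sim1+\Phi\iota\Phi\iota,$$
and that $\iota\Phi\iota$ lifts, up to homotopy, to a chain map of $C$.

A *local map* is a grading-preserving chain map that is an equivalence after inverting $U$ and homotopy commutes with $\iota$ on $\widehat C$. Identifying complexes that admit local maps in both directions gives an abelian group $\mathfrak I_K^U$. The operation is tensor product, with involution $\iota\otimes\iota+\Phi\iota\otimes\iota\Phi$. The assignment $K\mapsto[K]=[CFK^-(K),\iota_K]$ is a homomorphism $\mathcal C\to\mathfrak I^U_K$.

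**(Q2) Thin knots** ([Pe], [HM, Proposition 8.1]). The complex of a Floer-thin knot is the direct sum of a staircase with unit steps and some unit boxes. If the number of boxes is even, it is $\iota_K$-locally equivalent to the staircase with its reflection.

**(Q3) The Whitehead double** [HKP, Lemma 4.3]. The knots $D$, $T\#E$ and $5_2$ (with $\tau=1$) are $\iota_K$-locally equivalent.

**(Q4) Satellites** [Ka, Theorem 1.2]. If $J\#-J'$ is $\iota_K$-locally trivial over $\mathcal R$, then so is $P(J)\#-P(J')$ for every pattern $P$. In particular $[P(J)]=[P(J')]$ in $\mathfrak I^U_K$.

**(Q5) Cables of $E$** ([KP, §4], restated in [HKP, §4]). For $n\ge2$ there is a local map $C_n\to CFK^-(E_{2n+1})$. Here $C_n$ is a complex with generators $a_n,x_n$ of bidegree $(0,0)$ such that $x_n$ is a non-torsion cycle and $(1+\iota)a_n=x_n$.

We also use the Hanselman–Watson cabling theorem, stated in Section 5.

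Since $E\#E$ is slice, (Q3) shows that $D\#E$ is $\iota_K$-locally equivalent to $T$, and $D\#D$ to $T\#T$. The alternating knot $T\#T\#E$ has $\tau=2$ and determinant $45=5+4\cdot10$, so it has ten boxes. By (Q2) it is $\iota_K$-locally equivalent to the torus knot $T_{2,5}$. Hence (Q4) gives, with $p=2n+1$,
$$[L_n]=[(T\#T)_p]+[E_p]-[(T_{2,5})_p],\qquad [K_n]=[T_p]-[(5_2)_p]-[E_p].\tag{1}$$

## 3. Vector spaces with two spectral sequences

In this section all vector spaces are finite-dimensional over $k=\overline{\mathbb F}_2$, and no gradings are assumed.

A *spectral sequence* on $X$ is a sequence of square-zero maps $\partial_r\colon X_r\to X_r$, where $X_1=X$ and $X_{r+1}=H(X_r,\partial_r)$. The pages stabilize to a subquotient $X_\infty=Z/B$ of $X$, and
$$\dim B=\operatorname{codim}Z=\tfrac12(\dim X-\dim X_\infty).\tag{2}$$
A *morphism* of spectral sequences is a linear map that commutes with $\partial_1$, whose induced map commutes with $\partial_2$, and so on.

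**Definition.** An *object* is a vector space $X$ with a spectral sequence $(\partial_r)$, a square-zero map $Q\colon X\to X$, and a linear involution $\theta$ of $H(X,Q)$.

Then $(Q,1+\theta,0,\dots)$ is a second spectral sequence on $X$. No compatibility between the two is required. Let $\alpha(X)$ and $\omega(X)$ be the limits of the first and second spectral sequences. A morphism of objects is a linear map that is a morphism of both. Call $X$ a *line* if $\dim\alpha(X)=\dim\omega(X)=1$.

Using the Künneth isomorphism on each page, make $X\otimes Y$ an object with the operators
$$\partial_r\otimes1+1\otimes\partial_r,\qquad Q\otimes1+1\otimes Q,\qquad \theta\otimes\theta.$$
There are natural isomorphisms $\alpha(X\otimes Y)=\alpha(X)\otimes\alpha(Y)$ and $\omega(X\otimes Y)=\omega(X)\otimes\omega(Y)$. For the second, note that a $k[\mathbb Z/2]$-module is the sum of a trivial module and a free module. Free modules are acyclic for $1+\theta$, and they stay free after tensoring with any module. In particular, a tensor product of lines is a line.

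Let $\Lambda(X,Y)\subset\operatorname{Hom}(\alpha X,\alpha Y)\oplus\operatorname{Hom}(\omega X,\omega Y)$ be the space of pairs $(\alpha\phi,\omega\phi)$, where $\phi\colon X\to Y$ ranges over morphisms.

**Lemma 3.1.** *The spaces $\Lambda(X,Y)$ and $\Lambda(Y,X)$ are each other's annihilators under the pairing $\langle(a,b),(a',b')\rangle=\operatorname{tr}(a'a)+\operatorname{tr}(b'b)$. Hence*
$$\dim\Lambda(X,Y)+\dim\Lambda(Y,X)=\dim\alpha X\dim\alpha Y+\dim\omega X\dim\omega Y.$$

*Proof.* First consider just one of the two spectral sequences. The space $\operatorname{Hom}_k(X,Y)$ has a spectral sequence with pages $\operatorname{Hom}_k(X_r,Y_r)$ and differentials $\phi\mapsto\partial_r\phi+\phi\partial_r$. In its limit $Z/B$, the space $Z$ consists of the morphisms of spectral sequences, and $B$ of those with $\phi_\infty=0$. Define $Z'\subset\operatorname{Hom}_k(Y,X)$ in the same way.

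In characteristic 2, a chain endomorphism has the same trace as the map it induces on homology. So $\operatorname{tr}(\psi\phi)=\operatorname{tr}(\psi_\infty\phi_\infty)$ for $\phi\in Z$ and $\psi\in Z'$. Thus $B\subset Z'^\perp$ under the trace pairing, and equality holds by (2).

Now use subscripts $\alpha,\omega$ for the two spectral sequences. Given a pair $(a,b)$, choose lifts $\phi_\alpha\in Z_\alpha$ and $\phi_\omega\in Z_\omega$. The pair annihilates $\Lambda(Y,X)$ if and only if
$$\phi_\alpha+\phi_\omega\in(Z'_\alpha\cap Z'_\omega)^\perp=B_\alpha+B_\omega.$$
This holds exactly when the two lifts can be chosen equal, that is, when $(a,b)\in\Lambda(X,Y)$. ∎

An idempotent morphism splits an object as a direct sum. So the endomorphism algebra of an indecomposable object is local. If $\dim\alpha X=1$, then $X$ has an indecomposable summand with $\alpha\neq0$, which we call an *$\alpha$-core* of $X$. Define *$\omega$-cores* in the same way when $\dim\omega X=1$.

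**Lemma 3.2.** *Suppose $\dim\alpha X=\dim\alpha Y=1$.*

1. *Every $\alpha$-core of $X$ is a line.*
2. *If there are morphisms $X\to Y$ and $Y\to X$ that are nonzero on $\alpha$, then every $\alpha$-core of $X$ is isomorphic to every $\alpha$-core of $Y$. In particular, $\alpha$-cores are unique up to isomorphism.*

*The same statements hold with $\omega$ in place of $\alpha$.*

*Proof.* (1) Let $M$ be a core and let $q=\dim\omega M$. We have $\operatorname{End}M=k\oplus\mathfrak r$ with $\mathfrak r$ a nilpotent ideal. This ideal acts by zero on $\alpha M$, and by strictly triangular matrices in some basis of $\omega M$. By Lemma 3.1,
$$\tfrac12(1+q^2)=\dim\Lambda(M,M)\le1+\tfrac12q(q-1).$$
So $q$ is odd and $q\le1$.

(2) Composing with inclusions and projections gives morphisms between the cores, in both directions, that are nonzero on $\alpha$. Neither composite is nilpotent, so both are invertible.

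The proofs for $\omega$ are identical. ∎

For $t\in k^\times$, let $X^t$ be the object $X$ with $(\partial_1,Q)$ replaced by $(t\partial_1,tQ)$. All pages, and all other operators, are unchanged. If $X$ is a line, then $\Lambda(X,X^t)$ is a subspace of $k\oplus k$.

**Lemma 3.3.** *For each line $X$ there is a unique integer $w(X)$ such that $\Lambda(X,X^t)=k\cdot(1,t^{w(X)})$ for all $t\in k^\times$. Moreover:*

1. *$w(X\otimes Y)=w(X)+w(Y)$ for lines $X$ and $Y$.*
2. *$w(X\oplus N)=w(X)$ if $\alpha N=\omega N=0$.*
3. *Suppose $X$ has a $\mathbb Z$-grading in which $\partial_1$ and $Q$ have degree $1$, while $\theta$ and all $\partial_r$ with $r\ge2$ have degree $0$. Then $w(X)=\deg\omega X-\deg\alpha X$.*

*Proof.* Put $\Lambda_t=\Lambda(X,X^t)$. A morphism $X\to X^t$ is the same as a morphism $X^u\to X^{ut}$. Hence $\Lambda_u\Lambda_t\subset\Lambda_{ut}$, and Lemma 3.1 gives $\dim\Lambda_t+\dim\Lambda_{1/t}=2$. In particular $\Lambda_1=k\cdot(1,1)$.

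Every $t\in k^\times$ has some finite order $N$, so $(a,b)\in\Lambda_t$ implies $a^N=b^N$. Therefore every $\Lambda_t$ meets both coordinate axes trivially. By the dimension formula, $\Lambda_t=k\cdot(1,\chi(t))$ for a homomorphism $\chi\colon k^\times\to k^\times$.

Let $G$ be the space of linear maps $X\to X$ that preserve the kernels and images of $\partial_1$ and $Q$, and whose induced maps commute with all later differentials. The space $G$, and the functionals $\alpha,\omega$ on it, do not depend on $t$. The morphisms $X\to X^t$ are the solutions $\phi\in G$ of the linear equations
$$\phi\partial_1=t\partial_1\phi,\qquad \phi Q=tQ\phi.$$
A basis of solutions over the field $k(t)$ specializes to a basis of solutions for all but finitely many values of $t$. So $\chi$ agrees with a nonzero rational function $R$ outside a finite set.

For each $u\in k^\times$ we then have $R(ut)=\chi(u)R(t)$ identically in $t$. The finite set of zeros and poles of $R$ in $k^\times$ is thus invariant under multiplication by every $u$, so it is empty. Hence $R$ is a monomial, and $\chi(u)=u^w$ for a unique integer $w$.

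For (1), take tensor products of morphisms. For (2), extend morphisms by zero. For (3), use the morphism that multiplies by $t^i$ in degree $i$. ∎

For $m\ge1$, let $X_{\le m}$ be the object $X$ with $\partial_r$ replaced by $0$ for all $r>m$. This operation commutes with direct sums and tensor products. It does not change $\omega$, though it may enlarge $\alpha$.

**Definition.** Suppose $\dim\alpha X=1$. Choose a summand $Y$ of $X$ that is a line, and then a summand $Y'$ of $Y_{\le m}$ that is a line. Both exist by Lemma 3.2. Set
$$\lambda_m(X)=w(Y').$$

**Proposition 3.4.** *The integer $\lambda_m(X)$ depends only on $m$ and the $\alpha$-core of $X$. It is additive under tensor product, and it is independent of $m$ for large $m$.*

*Proof.* By Lemma 3.2, $Y=M\oplus N$, where $M$ is the $\alpha$-core of $X$ and $\omega N=0$. So $Y_{\le m}$ and $M_{\le m}$ have the same $\omega$-core $M'$. Likewise $Y'\cong M'\oplus N'$ with $\alpha N'=\omega N'=0$. Thus $w(Y')=w(M')$, which depends only on $M$ and $m$.

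If $Y_i,Y_i'$ are choices for $X_i$, then $Y_1\otimes Y_2$ and $Y_1'\otimes Y_2'$ are choices for $X_1\otimes X_2$. Additivity follows from Lemma 3.3(1). Finally, $Y_{\le m}=Y$ for large $m$. ∎

## 4. The concordance homomorphisms

Let $(C,\iota)$ be a horizontal almost $\iota_K$-complex. After a homotopy equivalence we may assume that $C$ is *reduced*, meaning $\partial\equiv0\pmod U$. Homotopies on $\widehat C$ then become equalities.

The space $\widehat C$ carries the Bockstein spectral sequence, given by $\partial_r[y]=[U^{-r}\partial y]$ for $y\in\partial^{-1}(U^rC)$. Its first differential is $\Phi$. Its limit is $(H(C)/\text{torsion})/U$, which is one-dimensional. It is natural for chain maps, and it is compatible with tensor products by the Leibniz rule.

Put $\Psi=\iota\Phi\iota$. From $\Phi^2=0$ and (Q1) we get
$$\Psi^2=0,\qquad\Phi\Psi=\Psi\Phi,\qquad\iota\Phi=\Psi\iota,\qquad\iota\Psi=\Phi\iota,\qquad\iota^2=1+\Phi\Psi.$$
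For a knot, $\Psi$ is the usual $V$-derivative of the differential.

The map $Q=\Phi+\Psi$ has square zero and commutes with $\Phi$, $\Psi$ and $\iota$. On $H(\widehat C,Q)$ we have $\Phi=\Psi$. On that space, therefore, $\iota$ commutes with $\Phi$ and $\iota^2=1$. Hence
$$\theta=(1+\Phi)\iota$$
is an involution of $H(\widehat C,Q)$. Extending scalars to $k$ gives an object $X(C)$ with $\dim\alpha X(C)=1$.

**Proposition 4.1.** *For each $m\ge 1$, the rule $[C]\mapsto\lambda_m(X(C))$ defines a homomorphism $\lambda_m\colon\mathfrak I_K^U\to\mathbb Z$.*

*Proof.* A local map commutes with $\Phi$ and $\iota$ on $\widehat C$, so it induces a morphism of objects. Suppose there are local maps in both directions between $C$ and $C'$. Their composite is a nonzero grading-preserving endomorphism of $H(C)/\text{torsion}\cong\mathbb F[U]$, so it is the identity there. Both morphisms are therefore nonzero on $\alpha$. By Lemma 3.2 and Proposition 3.4, $\lambda_m$ is well defined.

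It remains to check that $X(C\otimes C')=X(C)\otimes X(C')$. We have
$$\Phi_\otimes=\Phi\otimes1+1\otimes\Phi,\qquad\iota_\otimes=(1+\Phi\otimes\Psi)(\iota\otimes\iota).$$
The relation $\iota_\otimes\Phi_\otimes=\Psi_\otimes\iota_\otimes$ gives $\Psi_\otimes=\Psi\otimes1+1\otimes\Psi$. So $Q_\otimes=Q\otimes1+1\otimes Q$. On $Q$-homology, where $\Psi=\Phi$,
$$\theta_\otimes=(1+\Phi\otimes1+1\otimes\Phi)(1+\Phi\otimes\Phi)(\iota\otimes\iota)=\big((1+\Phi)\otimes(1+\Phi)\big)(\iota\otimes\iota)=\theta\otimes\theta.\qquad∎$$

For a knot $K$ put $\lambda_m(K)=\lambda_m([K])$, and define
$$\mu_m=\lambda_m-\lambda_{m-1}\qquad(m\ge2).$$
By Proposition 3.4 these combine to a homomorphism $\mu\colon\mathcal C\to\bigoplus_{m\ge2}\mathbb Z\mathbf e_m$.

## 5. The complexes of the cables

Fix $n\ge2$ and $p=2n+1$. By (1), we need the cables $J_p$ of five thin knots $J$. Each has the staircase of $T_{2,2\kappa+1}$ and at most one box, centred at $A=0$.

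| $\kappa$ | no box | one box | $\Delta_J-\Delta_{T_{2,2\kappa+1}}$ in the one-box case |
|---|---|---|---|
| $0$ | | $E$ | $-(t-2+t^{-1})$ |
| $1$ | $T$ | $5_2$ | $+(t-2+t^{-1})$ |
| $2$ | $T_{2,5}$ | $T\#T$ | $-(t-2+t^{-1})$ |

### Curves

The immersed multicurve of a knot determines its complex over $\mathcal R$ [HRW, KWZ]. For trivial local systems the rule is as follows. Pull the multicurve tight against a vertical line with pegs at the heights $\mathbb Z+\frac12$. The generators are the crossings with this line, and $A$ is the height. An arc on the right that passes $\ell$ pegs is a *horizontal* arrow $U^\ell$, pointing upward. An arc on the left is a *vertical* arrow $V^\ell$, pointing downward. We regard the result as a directed graph with two types of edges, and call $\ell$ the length of an edge.

The staircase curve is horizontal if $\kappa=0$. Otherwise it arrives from the left and descends past the pegs $\kappa-\frac12,\dots,-\kappa+\frac12$, alternately on their right and left, starting on the right. It then leaves to the right. The box is a figure-eight curve around the pegs $\pm\frac12$.

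By [HW, Theorem 1], the multicurve of $J_p$ is obtained as follows. Draw $p$ copies of the multicurve of $J$ in columns $j=-n,\dots,n$, from left to right, with peg $i$ of column $j$ at height $pi+j$. Join consecutive loose ends. Then slide all pegs horizontally onto one line.

A strand running along column $j$ thus passes to the right of the pegs from earlier columns, and to the left of the pegs from later columns. In our cases the curves reverse vertical direction only by turning around a peg, so the resulting arcs are already tight.

The graph of $J_p$ consists of a path $W$, which depends only on $\kappa$ and $n$, together with cycles $B_{-n},\dots,B_n$ when there is a box. Rotation by $\pi$ gives an involution $s$ of the graph. It exchanges the two types of edges, preserves their directions and lengths, and negates $A$. It reflects $W$ about its middle vertex $x$, and it sends $B_j$ to $B_{-j}$.

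### The cycles

The cycle $B_0$ has six vertices, with
$$\partial b=U^{n+1}c+V^{n+1}e,\qquad\partial c=Vf,\qquad\partial e=Ug,\qquad\partial d=U^nf+V^ng.\tag{3}$$
The involution $s$ fixes $b$ and $d$, and exchanges $c\leftrightarrow e$ and $f\leftrightarrow g$.

Every $B_j$ has an edge of length greater than one. It has a unique highest vertex, at $A=j+n+1$, and a unique lowest vertex, at $A=j-n-1$. Its Euler characteristic is
$$\pm t^j(t^{n+1}-t^n-t^{-n}+t^{-n-1}).\tag{4}$$
These cycles are also listed explicitly in [HKPS, Proposition 3.1], whose $n$ is our $n+1$.

### The path near $x$

If $\kappa=0$, then $W=\{x\}$. Otherwise follow the curve upward from $x$. The pegs at heights $\frac12,\frac32,\dots,2n+\frac12$ come from columns $-n,\dots,n$ in that order. The next peg comes from column $-n$ again.

If $\kappa=2$, the curve passes peg $\frac12$ of column $0$ on the left. So it passes $n$ pegs on the right, then $n+1$ pegs on the left, and then returns to the right:
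$$x\xrightarrow{U^n}y_1\xleftarrow{V^{n+1}}y_2\ \cdots\tag{5}$$

If $\kappa=1$, it passes $n+1$ pegs on the right and turns over the last of them. It then descends between columns $-1$ and $0$. There it passes one peg on the left, $n$ on the right and $n+1$ on the left, and then returns to the right:
$$x\xrightarrow{U^{n+1}}y_1\xrightarrow{V}y_2\xleftarrow{U^n}y_3\xrightarrow{V^{n+1}}y_4\ \cdots\tag{6}$$

Write $y_i'=sy_i$.

### Parities

Parity alternates along edges. So does the direction in which the curve crosses the peg line. The first crossing of $W$ is from left to right. It is even, because it generates $\widehat{HF}(S^3)$. For $\kappa\geq1$ the curve descends through $x$ from right to left. So $x$ is even for $\kappa=0$ and odd for $\kappa=1,2$.

We have $\Delta_{J_p}(t)=\Delta_J(t^p)$, and $W$ contributes $\Delta_{T_{2,2\kappa+1}}(t^p)$. The polynomials (4) are linearly independent, and with all signs positive their sum is $t^p-2+t^{-p}$. So all the signs in (4) equal the sign in the table. It follows that $s$ preserves parity. It also follows that $b$ is even for $E$ and $T\#T$, and odd for $5_2$. The vertices $b$ and $d$ have opposite parities. We conclude:

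> (P) In the one-box cases the vertices fixed by $s$ are $x,b,d$. Exactly two of them have the same parity. These are $x,b$ when $J=E$ or $5_2$, and $x,d$ when $J=T\#T$.

### Edges of length one

If $\Phi\Psi y\neq0$ for a vertex $y$, then $\Phi\Psi=\Psi\Phi$ forces the component of $y$ to be a unit box. No component is a unit box. Hence $\Phi\Psi=0$ and $\iota^2=1$ on $\widehat{HFK}(J_p)$.

Delete all edges of length greater than one, and call the remaining components *runs*. Each run is a path, possibly a single vertex, whose arrows alternate in direction. On a run, $Q$ maps sources to targets by a bidiagonal matrix of maximal rank. So the $Q$-homology of a run has dimension at most one, and the nilpotent map $\Phi$ acts on it by zero. Therefore
$$\theta=\iota\quad\text{on }H(\widehat{HFK}(J_p),Q).\tag{7}$$

## 6. A normal form for the involution

The space $\widehat{HFK}(J_p)$ has a horizontal Bockstein spectral sequence (set $V=0$) and a vertical one (set $U=0$). Let $\mathcal A$ be the $\mathbb F$-algebra of linear endomorphisms that preserve $A$ and parity and are morphisms of both spectral sequences. Conjugating $\iota$ by a unit of $\mathcal A$ does not change the isomorphism class of the object constructed in Section 4.

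Define a linear map $\gamma$ as follows. It vanishes on all vertices not listed.

- If $J=T$ or $T_{2,5}$, then $\gamma=0$.
- If $J=E$, then $b\mapsto x$.
- If $J=T\#T$, then $x\mapsto d$, $\ y_1\mapsto f$, $\ y_1'\mapsto g$.
- If $J=5_2$, then $b\mapsto x$, $\ c\mapsto y_1$, $\ e\mapsto y_1'$, $\ f\mapsto y_2$, $\ g\mapsto y_2'$, $\ d\mapsto y_3+y_3'$.

In each case $\gamma^2=0$ and $s\gamma=\gamma s$.

**Proposition 6.1.** *The map $\iota$ is conjugate by a unit of $\mathcal A$ to $s(1+\epsilon\gamma)$, for some $\epsilon\in\{0,1\}$.*

*Proof.* **Step 1: a basis of $\mathcal A$.** For a vertex $y$, put $h(y)=-1/\ell$ if $y$ is the source of a horizontal edge of length $\ell$. Put $h(y)=1/\ell$ if it is the target of one, and $h(y)=0$ if it has no horizontal edge. Let $y^h$ be its horizontal neighbour. Define $v(y)$ and $y^v$ in the same way from vertical edges.

The subspaces of cycles and boundaries of the horizontal spectral sequence are the spans of the vertices with $h$ above a threshold. Let $a_{zy}$ be the coefficient of $z$ in $a(y)$. A linear map $a$ is then a morphism of this spectral sequence exactly when
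$$a_{zy}=0\ \text{ if }h(z)<h(y),\qquad a_{zy}=a_{z^hy^h}\ \text{ if }h(z)=h(y)\neq0.$$
The vertical conditions are analogous.

Form a graph whose vertices are the pairs $(z,y)$ with equal Alexander grading and equal parity. Join $(z,y)$ to $(z^h,y^h)$ when $h(z)=h(y)\ne0$, and to $(z^v,y^v)$ when $v(z)=v(y)\ne0$. Call a component *admissible* if all its pairs satisfy $h(z)\ge h(y)$ and $v(z)\ge v(y)$. The indicator matrices of the admissible components form a basis of $\mathcal A$, and they have disjoint supports. A component consists either of diagonal pairs only or of off-diagonal pairs only.

**Step 2: a filtration.** Attach to each vertex $y$ the two words
$$\mathbf h(y)=\big(h(y),v(y^h),h(y^{hv}),\dots\big),\qquad\mathbf v(y)=\big(v(y),h(y^v),v(y^{vh}),\dots\big).$$
A word is continued by zeros once the walk reaches an end of $W$. If $(z,y)$ lies in an admissible component, then $\mathbf h(z)\ge\mathbf h(y)$ and $\mathbf v(z)\ge\mathbf v(y)$ lexicographically.

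A vertex is determined by its two words and its Alexander grading. On $W$, the words give its distance from the unique vertex with no horizontal edge. On $B_j$ the words have no zeros. Together with $A(y)$ they give all the Alexander gradings along the cycle. These determine $j$, and the position of $y$ relative to the unique highest vertex.

Number the finitely many words that occur in increasing order. Let $\rho(y)$ be the sum of the numbers of $\mathbf h(y)$ and $\mathbf v(y)$. Then $\rho(sy)=\rho(y)$, and $\rho(z)>\rho(y)$ for every off-diagonal pair $(z,y)$ in an admissible component.

For $i\ge1$, let $\mathcal N_i\subset\mathcal A$ consist of the matrices supported on pairs with $\rho(z)-\rho(y)\ge i$. Then $\mathcal N_i\mathcal N_j\subset\mathcal N_{i+j}$, and $\mathcal N_i=0$ for large $i$. Each $\mathcal N_i$ is spanned by part of our basis. The automorphism $a\mapsto\bar a=sas$ permutes the basis and preserves each $\mathcal N_i$.

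**Step 3: invariant basis elements.** An off-diagonal component is a path. Indeed, along a cycle both words of $z$ and $y$ would agree, which forces $z=y$.

Suppose $s$ preserves such a path. It cannot reverse an edge, since it exchanges the two types of edges. So it fixes a pair $(z,y)$, and then it fixes both $z$ and $y$. With no box this is impossible, since $x$ is the only fixed vertex. With a box, (P) determines the set $\{z,y\}$, and $\rho$ allows at most one of its two orders to be admissible.

Comparing (3) with (5) and (6) shows that $\gamma$ is the indicator matrix of such an admissible component. The strict inequalities at its ends are the following, together with their images under $s$.

- For $E$: $\ h(x)=0>-\frac1{n+1}=h(b)$.
- For $T\#T$: $\ v(f)=1>\frac1{n+1}=v(y_1)$.
- For $5_2$: $\ v(y_3)=-\frac1{n+1}>-\frac1n=v(d)$.

Thus $a\mapsto\bar a$ acts freely on the basis of $\mathcal N_1$, apart from fixing $\gamma$ when $\gamma\ne0$.

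**Step 4: conjugation.** Both $\iota$ and $s$ exchange the two spectral sequences, negate $A$ and preserve parity. So $u=s\iota$ is a unit of $\mathcal A$. It is an invertible triangular matrix over $\mathbb F_2$, so $u\in1+\mathcal N_1$. The equation $\iota^2=1$ reads $\bar uu=1$.

Suppose $u=1+\epsilon\gamma+r$ with $r\in\mathcal N_i$. Since $\gamma^2=0$, the equation $\bar uu=1$ gives $\bar r\equiv r$ modulo $\mathcal N_{i+1}$. By Step 3,
$$r\equiv a+\bar a+\epsilon'\gamma\pmod{\mathcal N_{i+1}}$$
for some $a\in\mathcal N_i$ and $\epsilon'\in\mathbb F$. Conjugating $\iota$ by $1+a$ replaces $u$ by
$$(1+\bar a)\,u\,(1+a)^{-1}\equiv1+(\epsilon+\epsilon')\gamma\pmod{\mathcal N_{i+1}}.$$
Induction on $i$ finishes the proof. ∎

**Lemma 6.2.** *For $J=E$ we have $\epsilon=1$.*

*Proof.* Here $x$ has bidegree $(0,0)$ and generates the homology of $CFK^-(E_p)$ modulo torsion. By (Q5), the image of $1+\iota$ contains a vector that represents the nonzero class in the limit of the horizontal spectral sequence. This property is preserved by conjugation in $\mathcal A$. It fails for $s$, because every vector in the image of $1+s$ has zero $x$-coefficient. ∎

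We will not need to know $\epsilon$ in the other cases.

## 7. Computing the homomorphisms

Write $\mathbf 1_P$ for $1$ if $P$ holds and $0$ otherwise.

**Proposition 7.1.** *Let $n\ge2$ and $p=2n+1$. There are $\epsilon_n,\epsilon_n'\in\{0,1\}$ such that:*

1. *$\lambda_m(E_p)=\mathbf 1_{m\ge n}$ for all $m\ge1$.*
2. *$\lambda_m((T\#T)_p)=\lambda_m((T_{2,5})_p)-\epsilon_n\mathbf 1_{m\ge n+1}$ for all $m\ge1$.*
3. *$\lambda_m(T_p)=0$ and $\lambda_m((5_2)_p)=\epsilon_n'\mathbf 1_{m=n}$ for $1\le m\le n$.*

*Proof.* By Proposition 6.1 and (7), we may assume that $\theta$ is induced by $s(1+\epsilon\gamma)$. Let $\epsilon_n$ and $\epsilon'_n$ be the values of $\epsilon$ for $T\#T$ and $5_2$. We use the same letter for a subgraph and its span.

**The case $\epsilon\gamma=0$.** Here $W$ is a summand. The vertex $x$ is a run by itself, since $n\ge2$, and $s$ permutes the other runs of $W$ freely. So $W$ is a line with $\omega W=\langle x\rangle$, and $\lambda_m(J_p)=\lambda_m(W)$.

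Let $W_m$ be the largest subpath that contains $x$ and has all edges of length at most $m$. It is $s$-invariant and is a summand of $W_{\le m}$. It has an even number of edges, of alternating types, so exactly one of its vertices has no horizontal edge in $W_m$. Thus $W_m$ is a line.

Grade $W$ so that $\deg x=0$, edges of length one raise degree by one, and longer edges preserve degree. This grading is unique, so it is $s$-invariant. Lemma 3.3(3) gives
$$\lambda_m(W)=-\deg\alpha(W_m).\tag{8}$$
For $m\le n$, (5) and (6) show that $W_m$ has no edge of length one. So $\lambda_m(W)=0$ for $m\le n$. This proves the statement about $T_p$. It also proves (2) when $\epsilon_n=0$, and (3) when $\epsilon_n'=0$.

**The case $\epsilon\gamma\neq0$.** Now $Y=W\oplus B_0$ is a summand with $\dim\alpha Y=1$. By (3), the nonzero differentials $\partial_r$ and $Q$ on $B_0$ are
$$\partial_1e=g,\qquad\partial_nd=f,\qquad\partial_{n+1}b=c,\qquad Qc=f,\qquad Qe=g.$$
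So $H(Y,Q)=H(W,Q)\oplus\langle b,d\rangle$. Give $d,f,g$ degree $0$, and give $b,c,e$ degree $-1$.

*Let $J=E$.* This case applies by Lemma 6.2. We have $\theta b=b+x$, and $\theta$ fixes $x$ and $d$. So $Y$ is a line with $\omega Y=\langle d\rangle$.

- For $m<n$, the line $\langle d\rangle$ is a summand of $Y_{\le m}$. So $\lambda_m=0$.
- For $m=n$, the line $\langle c,f,d\rangle$ is a summand of $Y_{\le n}$, with $\alpha=\langle c\rangle$. So $\lambda_n=\deg d-\deg c=1$.
- For $m>n$ we have $Y_{\le m}=Y$ and $\alpha Y=\langle x\rangle$. Giving $x$ degree $-1$ makes $\theta$ homogeneous. So $\lambda_m=1$.

This proves (1).

*Let $J=T\#T$.* The vertices $f$ and $g$ are $Q$-boundaries. So $\theta$ agrees with $s$, except that $\theta x=x+d$. Hence $Y$ is a line with $\omega Y=\langle b\rangle$.

For $m\le n$, the line $\langle b\rangle$ is a summand of $Y_{\le m}$. So $\lambda_m(Y)=0=\lambda_m(W)$.

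For $m>n$, the line $W_m\oplus B_0$ is a summand of $Y_{\le m}$, with $\alpha=\alpha(W_m)$. The gradings chosen on $W$ and $B_0$ satisfy $\deg x=\deg d$, so $\theta$ is homogeneous. By Lemma 3.3(3) and (8),
$$\lambda_m(Y)=\deg b-\deg\alpha(W_m)=\lambda_m(W)-1.$$
This proves (2).

*Let $J=5_2$.* Here $\theta=s$ on $H(W,Q)$, while $\theta b=b+x$ and $\theta d=d+y_3+y_3'$. Replace the basis vector $d$ by $d^*=d+y_3'$. Then $Qd^*=0$ and $\theta d^*=d^*$. So $Y$ is a line with $\omega Y=\langle d^*\rangle$.

By (6), the horizontal edge at $y_3'$ has length $n+1$. Hence $\partial_rd^*=\partial_rd$ for $r\le n$. As for $E$, the line $\langle d^*\rangle$ is a summand of $Y_{\le m}$ for $m<n$, and the line $\langle c,f,d^*\rangle$ is a summand of $Y_{\le n}$. So $\lambda_m=0$ for $m<n$, and $\lambda_n=1$. This proves (3). ∎

## 8. Proofs of the theorems

**Proof of Theorem B.** Proposition 7.1(1) gives $\mu(E_{2n+1})=\mathbf e_n$. So $\mathbf e_n\mapsto E_{2n+1}$ is a section of $\mu$. ∎

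**Proof of Theorem C.** By (1) and Proposition 7.1, $\lambda_m(K_n)=0$ for $m<n$, and $\lambda_n(K_n)=-1-\epsilon_n'\ne0$. Given a nontrivial linear combination of the $K_n$, let $n$ be the smallest index that occurs. Then $\lambda_n$ is nonzero on this combination. ∎

**Proof of Theorem A.** The knot $D$ has trivial Alexander polynomial, so it is topologically slice [FQ]. Satellite operations preserve topological concordance, and the $(p,-1)$-cable of the unknot is the unknot. So $L_n$ is topologically concordant to the slice knot $E_p\#-E_p$.

The knot $E$ is rationally slice (see [Ch]), so it is concordant to the unknot in a rational homology $S^3\times I$. It can also be unknotted by changing one crossing of either sign. So it is concordant to the unknot by null-homologous annuli in both $(S^3\times I)\#\mathbb{CP}^2$ and $(S^3\times I)\#\overline{\mathbb{CP}}{}^2$.

In all three cases the zero framings extend over the annulus, so we can form satellites along it. Satellites of a null-homologous annulus are null-homologous. Apply this to each of the two occurrences of $E$ in $L_n$. The knot at the other end is $(D\#D)_p\#-(D\#D)_p$, which is slice. This proves that $L_n$ is rationally slice, and it gives the disks in $\#^2\mathbb{CP}^2$ and $\#^2\overline{\mathbb{CP}}{}^2$.

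By (1) and Proposition 7.1, $\lambda_m(L_n)=\mathbf 1_{m\ge n}-\epsilon_n\mathbf 1_{m\ge n+1}$. Therefore
$$\mathbf v_n:=\mu(L_n)=\mathbf e_n-\epsilon_n\mathbf e_{n+1}.$$
We claim that the $\mathbf v_n$ are part of a basis of $\bigoplus_{m\ge2}\mathbb Z\mathbf e_m$.

Whenever $\epsilon_N=0$, the vectors $\mathbf v_2,\dots,\mathbf v_N$ form a basis of $\langle\mathbf e_2,\dots,\mathbf e_N\rangle$. If this happens for infinitely many $N$, then the $\mathbf v_n$ form a basis of the whole group. Otherwise let $N\ge2$ be minimal such that $\epsilon_n=1$ for all $n\ge N$. Then $\mathbf e_N,\mathbf v_N,\mathbf v_{N+1},\dots$ form a basis of $\langle\mathbf e_m:m\ge N\rangle$. So the $\mathbf v_n$ together with $\mathbf e_N$ form a basis of the whole group. This proves the claim.

Hence there is a homomorphism $\sigma\colon\bigoplus\mathbb Z\mathbf e_m\to\mathcal C$ that sends each $\mathbf v_n$ to $L_n$, and sends the extra basis vector, if there is one, to $0$. The $L_n$ are linearly independent because the $\mathbf v_n$ are. The map $\sigma\mu$ is a retraction of $\mathcal C$ onto their span. Thus
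$$\mathcal C=\Big(\bigoplus_{n\ge2}\mathbb Z\,L_n\Big)\oplus\ker(\sigma\mu).\qquad∎$$
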